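\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\HH{\mathbb H}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\Sp{\mathbb S}
\newcommand\fg{\mathfrak g}
\newcommand\LL{\mathcal L}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Global rigidity on compact hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generic global rigidity of bar-joint frameworks has a combinatorial description in the plane, on the sphere and on the torus. We give one for compact orientable hyperbolic surfaces, where a framework is encoded by a gain graph over a surface group. A connected generic framework is globally rigid precisely when its gain graph is non-cyclic, has a connected $(2,3,1,0)$-sparsity matroid, and avoids three explicit obstructions. In particular, global rigidity is a generic property on these surfaces. We also prove the conjecture of Dewar, La Porta, Monks, Nixon, Stokes and Vermant that a simple graph can be realised rigidly by shortest geodesics exactly when it has a spanning $(2,0)$-tight subgraph.
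\end{abstract}

\section{Introduction}

A basic question of rigidity theory is whether one can read from a graph that its generic realisations are determined by their edge lengths. In the Euclidean plane the answer is the theorem of Jackson and Jord\'an \cite{JJ}, which builds on \cite{Hen,Con}: a graph with at least four vertices is generically globally rigid if and only if it is 3-connected and its rigidity matroid is connected. The answer transfers to the sphere and the hyperbolic plane \cite{CW,GT}, and Kaszanitzky, Schulze and Tanigawa \cite{KST} found its counterpart on the flat torus and cylinder. No such result has been available in higher genus.

A compact orientable hyperbolic surface is a quotient $\HH/\Gamma$ by a surface group $\Gamma$. A geodesic framework on it is a realisation of a $\Gamma$-gain graph, whose gains record the homotopy classes of the edges. Dewar, La Porta, Monks, Nixon, Stokes and Vermant \cite{D} recently characterised the generic \emph{local} rigidity of these frameworks. Much less is known about global rigidity under non-abelian symmetry. For finite point groups, Cruickshank, Kir\'aly, Schulze and Tanigawa \cite{CKST} prove a necessary condition for bar-joint frameworks and a characterisation for body-bar frameworks.

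Call a realisation \emph{globally rigid} if no other realisation of the same gain graph in $\HH$ has the same edge lengths. Call a gain graph \emph{$M$-connected} if any two of its edges lie in a circuit of the $(2,3,1,0)$-sparsity matroid. Components can be treated separately, and our main result is as follows.

\begin{theorem}\label{main}
For a surface group $\Gamma$, a connected $\Gamma$-gain graph $G$ and a generic realisation $p$ in $\HH$, the following are equivalent:
\begin{enumerate}
\item $(G,p)$ is globally rigid;
\item $G$ is non-cyclic and $M$-connected, and it has no hinge, no axial symmetry and no swap.
\end{enumerate}
\end{theorem}

The three obstructions are defined in Section~\ref{obs}. A hinge is a piece that can be reflected, as at a 2-separation in the plane. An axial symmetry is an isometry that the edge lengths cannot detect. A swap concerns only graphs with two vertices. None of them occurs in a simple 3-connected non-cyclic graph (Corollary~\ref{cor}). We also settle the conjecture that closes \cite{D}.

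\begin{theorem}\label{conj}
A simple graph has a regular, continuously rigid realisation in $\HH/\Gamma$ in which every edge is the unique shortest geodesic between its ends if and only if it has a spanning $(2,0)$-tight subgraph.
\end{theorem}

The proof of Theorem~\ref{main} compares two equivalent generic realisations and removes one vertex at a time. Several of its tools come from the Euclidean theory: shared stresses \cite{Con}, linked neighbours of a vertex of degree three \cite{JJS,Gar}, vertex removal \cite{Tan}, and arguments with the degree modulo two \cite{Hen,GHT}. In Euclidean space the necessity of $M$-connectivity is due to \cite{GGJ}. The new difficulty is that a circuit can have $2|V|+1$ edges and no vertex of degree three. At a vertex of degree four the two realisations may then differ by a linear map or by a fold. We exclude linear maps by a divisibility argument. To exclude folds we show that the second realisation must be real for every real first one. We then test this at energy-minimising positions, in the spirit of \cite{Con82,CdV}.

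Section~\ref{prelim} sets up the geometry and the combinatorics, and Section~\ref{nec} proves necessity. Section~\ref{pairs} describes two equivalent realisations near a vertex and states a decomposition theorem for stresses. Section~\ref{simp} derives the obstructions from that theorem, which is proved in Section~\ref{irr}. Section~\ref{two} completes the proof of Theorem~\ref{main}, and Section~\ref{surf} proves Theorem~\ref{conj}.

\section{Hyperbolic geometry and gain graphs}\label{prelim}

\subsection{The hyperboloid model}

Let $\fg=\mathfrak{sl}(2,\CC)$ with the form $\ip xy=-\frac12\tr(xy)$, and let $\Sp=\{x:\ip xx=1\}$. On real matrices the form has signature $(1,2)$. We take $\HH$ to be one of the two real sheets of $\Sp$, so that $\cosh d(x,y)=\ip xy$. The orthogonal maps of $\fg$ are the maps $\pm\Ad(M)$, and the reflection in $\nu^\perp$ is $-\Ad(\nu)$. We write $[x,y,z]$ for the determinant and $\times$ for the cross product. The Killing fields are the maps $x\mapsto X\times x$.

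We use the following standard facts \cite{Kat}. Each $g\in\Gamma\setminus\{1\}$ translates by some $\ell>0$ along an \emph{axis} $A=\HH\cap a^\perp$, whose \emph{pole} $a$ satisfies $\ip aa=-1$. The eigenvalues of $g$ are $1$, at $a$, and $e^{\pm\ell}$, at the endpoints of $A$. Moreover
\begin{equation}\label{loop}
\ip x{gx}=\cosh\ell\,\ip xx+(\cosh\ell-1)\ip xa^2 .
\end{equation}
The stabiliser $\Gamma_A$ is cyclic, and distinct axes have no common endpoint. Only the orthogonal maps $\pm1$ commute with a non-cyclic subgroup. A \emph{cyclic coset} is a coset of some $\Gamma_A$.

\begin{lemma}\label{comb}
Regard distinct elements $g_1,\dots,g_k\in\Gamma$ as linear maps of $\fg$.
\begin{enumerate}
\item If $k=3$ and a non-trivial combination has rank at most one, then they lie in a cyclic coset.
\item If $k\in\{4,5\}$ and no four lie in a cyclic coset, then they are linearly independent, and the rank one maps in their span form a projective variety of dimension less than $k-3$.
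\end{enumerate}
\end{lemma}
\begin{proof}
(1) Assume $g_1=1$. Non-identity elements have distinct eigenvalues, so all three coefficients are non-zero. On a plane $P$ in the kernel, taking norms shows that $\ip x{g_2x}$ and $\ip x{g_3x}$ are constant multiples of $\ip xx$. By \eqref{loop}, $P^\perp$ is the pole or an endpoint of the axis of $g_2$, and likewise of $g_3$. So the axes coincide.

(2) In a real linear relation, one of the two signs is carried by at most two terms. Some null vector has proportional images under those terms. A positive combination of future null vectors is null only if they are proportional, so its images under all terms of the relation are proportional. These terms therefore lie in a cyclic coset, and there are at most three of them. But three elements of a cyclic group are linearly independent. Finally, a variety of dimension at least $k-3$ would meet every coordinate plane, and (1) would put every triple in a cyclic coset.
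\end{proof}

\subsection{Gain graphs}

Fix a set $V$ of $n$ vertices. The \emph{lifts} of $v\in V$ are the elements of $\Gamma\times\{v\}$, and we use one letter for a vertex and a chosen lift. An \emph{edge} is a $\Gamma$-orbit of pairs of distinct lifts; the orbit of $\{u,gv\}$ has \emph{gain} $g$. A \emph{gain graph} is a set of edges, and the pairs in these orbits form its \emph{lift}. The \emph{gain group} of a connected graph is the stabiliser of a component of its lift. The graph is \emph{balanced}, \emph{cyclic} or \emph{non-cyclic} according as this group is trivial, infinite cyclic or neither. A \emph{realisation} $p\in\Sp^V$ extends equivariantly to the lifts, and an edge $e$ represented by $\{x,y\}$ defines the function $f_e(p)=\ip{p_x}{p_y}$.

By \eqref{loop}, loops at a vertex with the same axis impose the same constraint. We identify them, and regard the loop $\{x,gx\}$ as joining $x$ to the axis of $g$. Lifts and axes are called \emph{sites}, and for an axis we put $p_A=a$. The set $N(x)$ consists of the sites joined to $x$; these are axes and lifts of other vertices. For a set $Q$ of sites, $E(Q)$ is the set of all edges joining two of them. A loop is one incident edge, but adds two to the degree.

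Let $\FF\subset\CC$ be the algebraic closure of the field generated by the entries of $\Gamma$. A realisation is \emph{generic} if it has transcendence degree $2n$ over $\FF$.

\begin{lemma}\label{gp}
For generic $p$, any three distinct sites that include a lift have linearly independent vectors. Also $\ip{p_x}a\ne0$ for every lift $x$ and pole $a$.
\end{lemma}
\begin{proof}
This is clear unless the determinant has the form $[x,gx,b]$ or $[x,gx,hx]$. The vectors $x\times gx$ span $\fg$, as one sees in an eigenbasis of $g$, so the first is a non-zero polynomial. The second is non-zero at a general null vector, since no three points of a smooth conic are collinear.
\end{proof}

\subsection{Sparsity and rigidity}

The rank $r(F)$ of an edge set is the rank of the differential of $(f_e)_{e\in F}$ at a generic $p$. It equals the transcendence degree of these values. The kernel of the differential consists of the \emph{flexes}, which we take to vanish at axes. Its cokernel consists of the \emph{stresses}. After rescaling the coefficients of loops, a stress $\omega$ is characterised by the \emph{equilibrium} $\sum_{y\in N(v)}\omega_yp_y\in\CC p_v$ at each $v$. We call $F$ \emph{rigid} if $r(F)=2n$. For connected $F$, let $k(F)$ be $3$, $1$ or $0$ according as $F$ is balanced, cyclic or non-cyclic.

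\begin{theorem}[{\cite[Theorem 1.1 and Appendix A]{D}, \cite{JKT}}]\label{local}
An edge set is independent if and only if each of its non-empty connected subsets $F$ satisfies $|F|\le2|V(F)|-k(F)$.
\end{theorem}

The cited theorem treats tight sets. The statement above follows because the sparse sets form a matroid of rank $2n$. We call a connected set $F$ \emph{stiff} if $r(F)=2|V(F)|-k(F)$. Equivalently, each flex agrees with a Killing field on each component of the lift. By Theorem~\ref{local}, a circuit $C$ is stiff and has $2|V(C)|-k(C)+1$ edges. By Lemma~\ref{gp}, each of its vertices is incident with at least three of them.

\begin{lemma}\label{glue}
The union of two stiff sets with a common edge is stiff. So is $E(Q)$, for any set $Q$ of at least three sites that includes a lift.
\end{lemma}
\begin{proof}
In both cases a flex agrees with one Killing field $X$ on a connected part of the lift that contains a lift of every edge. In the first case this is because $X$ is determined by its values at two points. If that part contains $x$ and $gx$, then $X-gX$ is a multiple of $gp_x$ and is orthogonal to the pole of $g$. So $gX=X$ by Lemma~\ref{gp}. If it contains an axis $A$, then $X$ is fixed by $\Gamma_A$. Hence $X$ is fixed by the gain group, and agrees with the flex on the whole component.
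\end{proof}

In particular $M$-connected sets are stiff. We also note that bounding the edge lengths of a connected graph confines a realisation in $\HH^V$ to a compact set, up to isometries commuting with the gain group. In the non-cyclic case this holds because distinct axes are not asymptotic.

\subsection{Hinges, axial symmetries and swaps}\label{obs}

A \emph{petal} at $u$ is a cyclic subgraph that contains $u$ and all edges incident with its other vertices, which we call \emph{interior}. A \emph{pruning} of $G$ is obtained by replacing some edge-disjoint petals, possibly none, by loops with the same axes.

\begin{definition}
Let $G$ be a connected gain graph.
\begin{enumerate}
\item A \emph{hinge} is a non-empty set $W$ of lifts of distinct vertices of a pruning, whose \emph{rim} $N(W)\setminus W$ has at most two sites and contains no lift of a vertex of $W$.
\item An \emph{axial symmetry} is a non-identity isometry $\sigma$ of $\HH$ with the following property. For some pruning, and some component $W$ of the lift of its non-loop edges, $\sigma$ commutes with the stabiliser of $W$ and preserves every axis in $N(W)$.
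\item A \emph{swap} is an isometry $\sigma$ such that $G$ consists of parallel edges from $u$ to $v$ and $\sigma g$ is an involution for each of their gains $g$.
\end{enumerate}
\end{definition}

A hinge or axial symmetry of a graph yields one in every rigid connected spanning subgraph. Indeed, each petal breaks into petals with the same axis, because a balanced piece attached at one vertex could rotate.

\section{Necessary conditions}\label{nec}

\begin{proposition}\label{necessity}
If $G$ is connected, $p\in\HH^V$ is generic and $(G,p)$ is globally rigid, then $G$ satisfies condition (2) of Theorem~\ref{main}.
\end{proposition}
\begin{proof}
The realisation $p$ is isolated in its fibre, so $G$ is rigid and hence non-cyclic. Every pruning is also globally rigid. Indeed, if the base of a petal moves but keeps its distance from the axis, the petal can follow by an isometry commuting with $\Gamma_A$.

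Given a hinge $W$, some non-identity isometry, depending only on the rim, fixes its points and preserves its axes. Applying it to $W$ gives a second realisation. The same is true of an axial symmetry. Given a swap, $(\sigma^{-1}p_v,\sigma p_u)$ is a second realisation.

Suppose that the matroid has components $E_1,\dots,E_m$ with $m\ge2$. They are stiff, and their ranks add up to $2n$. Two non-cyclic ones cannot share a vertex, since their ranks would not add. So we may assume that $E_1$ is balanced or cyclic.

We attach to $E_i$ a connected manifold $S_i$ of dimension $r(E_i)$. If $E_i$ is a single non-loop edge, let $S_i=\mathbb R$, recording $f_e$. Otherwise let $S_i$ be $\HH^{V(E_i)}$ modulo the identity component of the centraliser of the gain group. If such an $E_i$ is balanced, we first discard the realisations in which one chosen edge of $E_i$ has length zero. The natural map $\Psi$ from the remaining open subset of $\HH^V$ to $\prod S_i$ is proper. The edge lengths factor through $\Psi$, so $\Psi(p)$ is a regular value with exactly one preimage. Thus $\Psi$ has odd degree and is surjective.

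If $E_1$ is a single non-loop edge, this contradicts $f_e\ge1$. Otherwise a reflection commuting with the gain group of $E_1$ changes the first coordinate of $\Psi(p)$ without changing any length. A preimage of the new point is a second realisation.
\end{proof}

\section{Pairs of equivalent realisations}\label{pairs}

\subsection{Cliques and blocks}

A \emph{pair} $(p,q)$ consists of two generic points of $\Sp^V$. An edge is \emph{linked} if $f_e(p)=f_e(q)$, and $\LL$ denotes the possibly infinite graph of linked edges. Unless stated otherwise, $N(v)$ now refers to $\LL$. When working at $v$, for an axis $y\in N(v)$ we put $q_y=\pm p_y$, with the sign for which $\ip{q_v}{q_y}=\ip{p_v}{p_y}$.

On any finite set of linked edges, $p$ and $q$ have the same stresses \cite{Con}. Indeed, they have the same generic image, and the stresses are the conormals to the image variety there. So for such a stress
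\begin{equation}\label{share}
\sum_y\omega_yp_y=\lambda p_v,\qquad\sum_y\omega_yq_y=\lambda q_v ,
\end{equation}
where taking inner products with $p_v$ and $q_v$ shows that the two multipliers agree.

A \emph{clique} is a set $Q$ of at least three sites, including a lift, for which some orthogonal map $T$ satisfies $Tp_x=q_x$ at the lifts and $Ta=\pm a$ at the axes. By Lemma~\ref{gp}, $T$ is unique. An \emph{exceptional circuit} is a circuit of linked parallel edges that spans no linked loop. The \emph{blocks} are the sets $E(Q)$ for cliques $Q$, together with the exceptional circuits. Lying in a common block generates an equivalence relation on $\LL$, whose \emph{classes} are stiff by Lemma~\ref{glue}. The main technical result is the following.

\begin{theorem}\label{S}
For every pair, every stress of linked edges is a sum of stresses supported on blocks.
\end{theorem}

It implies that each circuit of $\LL$ lies in one class, so the ranks of the classes add. We say that a stress is \emph{reducible at $v$} if its equilibrium at $v$ is a sum of equilibria, each supported on sites that form a clique with $v$.

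\begin{lemma}\label{red}
If a stress uses exactly three edges at $v$, then their ends form a clique with $v$. If a stress is reducible at $v$, then subtracting stresses supported on blocks gives a stress that avoids $v$.
\end{lemma}
\begin{proof}
Put $\Delta_{ij}=\ip{p_i}{p_j}-\ip{q_i}{q_j}$ for the three ends. By \eqref{share}, the symmetric matrix $(\omega_i\omega_j\Delta_{ij})$ has zero row sums, and its diagonal is zero. So it vanishes, and the two Gram matrices agree.

For the second claim it suffices to treat an equilibrium with three terms inside a clique. If all three are axes, it is already a stress. Otherwise let $c_0p_v+\sum c_ip_i=0$, where $c_0\ne0$. The products $c_ic_j$ with $0\le i<j\le3$ define a stress on the block of these four sites, and it is a non-zero multiple of the given equilibrium at $v$.
\end{proof}

\subsection{Moving one vertex}

Write $p',q'$ for the restrictions to $V-v$. Let $\FF_v$ be the algebraic closure of $\FF(p',q')$, and let $m(v)$ be the transcendence degree of $(p_v,q_v)$ over $\FF_v$.

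\begin{lemma}\label{dim}
Let $F\subseteq\LL$, and suppose that $(p,q)$ has transcendence degree $4n-r(F)$, as it does when $F$ is rigid. Put $s=r(F)-r(F-v)$. Then $m(v)\ge4-s$. If $s=3$ and $m(v)=1$, then $F-v$ spans $\LL-v$, and the locus of $p'$ over $\overline{\FF(q')}$ is a component of the set of realisations equivalent to $q'$ on $F-v$.
\end{lemma}
\begin{proof}
The transcendence degree of $(p',q')$ is at most $4(n-1)-r(\LL-v)\le4(n-1)-r(F-v)$. This gives the bound. Both further claims are what equality means here.
\end{proof}

\begin{lemma}\label{types}
Suppose that $N(v)$ has at least three sites, including a lift, and that $m(v)\ge1$. Then $v$ is of one of the following types, and it is simplicial if $m(v)=2$.
\begin{itemize}
\item \emph{Simplicial:} $N(v)\cup\{v\}$ is a clique.
\item \emph{Linear:} no two sites of $N(v)$ form a clique with $v$. The locus of $p_v$ over $\FF_v$ spans $\fg$, and for a non-orthogonal $B$ defined over $\FF_v$ we have $q_v=Bp_v$ and $B^*q_y=p_y$ for all $y\in N(v)$.
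\item \emph{Folded:} $v$ is not simplicial, and there are an orthogonal map $T$ with $Tp_v=q_v$ and a reflection $r$ fixing $p_v$ such that $N(v)$ is the union of the two \emph{sides} $J=\{y:q_y=Tp_y\}$ and $J'=\{y:q_y=Trp_y\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Three of the equations $\ip{q_v}{q_y}=\ip{p_v}{p_y}$ give $q_v=Bp_v$, with $B$ invertible and defined over $\FF_v$. On the locus $\gamma$ of $p_v$ we then have $\ip{Bx}{Bx}=\ip xx$ and $\ip{Bx}{q_y}=\ip x{p_y}$ for all $y\in N(v)$.

Suppose that $\gamma$ spans $\fg$. Then $B^*q_y=p_y$. If $B$ is orthogonal, as it must be when $m(v)=2$, then $v$ is simplicial. Otherwise $\gamma$ is projectively a smooth conic, so $B^*B-1$ is non-singular. Hence so is $S=(B^*B)^{-1}-1$. Now $\ip{q_y}{q_z}-\ip{p_y}{p_z}=\ip{Sp_y}{p_z}$ vanishes when $y=z$. It is therefore non-zero when $y\ne z$, since a smooth conic contains no line.

Otherwise $\gamma$ spans a plane $\nu^\perp$, on which $B$ is an isometry. Extend it to an orthogonal map $T$ by Witt's theorem. Then $T^{-1}q_y=p_y+t_y\nu$ with $t_y(2\ip{p_y}\nu+t_y\ip\nu\nu)=0$. If $\nu$ is not null, this gives the two sides. If $\nu$ is null and $t_y\ne0$, then $p_v$ and $p_y$ span a degenerate plane, contrary to genericity. So in that case $v$ is simplicial.
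\end{proof}

\begin{lemma}\label{four}
If $v$ is linear and $g_1w,\dots,g_4w\in N(v)$, then the $g_j$ lie in a cyclic coset.
\end{lemma}
\begin{proof}
The linear relation among the $g_jp_w$ also holds among the $g_jq_w$. So a non-trivial combination $\sum c_jg_j$ kills both $p_w$ and $q_w$. We have $q_w\ne\pm p_w$, since no two neighbours of $v$ are linked, so this combination has rank at most one. If the $g_j$ are not in a cyclic coset, Lemma~\ref{comb} leaves finitely many such maps up to scale. They are non-zero and defined over $\FF$, so none kills $p_w$.
\end{proof}

\subsection{Folded vertices}

Let $v$ be folded. The fixed plane of $r$ is the \emph{crease}, and $J\cap J'$ consists of the sites of $N(v)$ in it. If $y\in J\setminus J'$ and $z\in J'\setminus J$, then $\ip{q_y}{q_z}\ne\ip{p_y}{p_z}$. So sites of $N(v)$ that form a clique with $v$ lie in one side. We call $v$ a \emph{pin} if $J\cap J'=\emptyset$.

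\begin{lemma}\label{fold}
Let $v$ be folded.
\begin{enumerate}
\item For every stress, $\sum_{y\in J'\setminus J}\omega_yp_y$ lies in the crease.
\item No exceptional circuit meets $v$.
\item If $v$ is a pin, then the edges at $v$ of any block all belong to one side.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Compare the first equation of \eqref{share} with the image of the second under $T^{-1}$.

(2) Such a circuit has at least four edges, so two of them lie in one side. They give a linked loop in its span.

(3) Let $Q\ni v$ be a clique. We may assume that $gv\in Q$ for some $g\ne1$, whose axis $A$ lies in $J$, say. If $E(Q)$ has a second loop at $v$, then $v$ has at least three loops. Any three of them form a circuit, so by Lemma~\ref{red} all the axes in $N(v)$ lie in $J$.

It remains to show that $y,g^{-1}y\in J$ for each lift $y\in Q$ of another vertex. Replacing $y$ by $g^{-1}y$ changes neither $\ip{p_y}a$ nor $\ip{q_y}a$, so if one of them is in $J$, both are. Suppose that both are in $J'$. Then the loop joining $y$ to $A$ is linked, so some orthogonal $T_y$ commuting with $\Gamma_A$ sends $p_y$ to $q_y$. Thus $Tr$ is $T_y$ or $T_yr_0$, where $r_0$ is the reflection fixing $p_y$ and $g^{-1}p_y$. The first case gives $A\in J'$, which is false. The second gives $\ip{r_0p_v}a=\pm\ip{p_v}a$. This is impossible, since $r_0a\ne\pm a$ and $p_v$ is generic over $p_y$.
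\end{proof}

\begin{lemma}\label{cyc}
Let $F\subseteq\LL$ be rigid, and let $F-v$ be a stiff cyclic graph on $V-v$. Then $v$ cannot be folded with each side containing a lift and a second site.
\end{lemma}
\begin{proof}
Suppose it is. By Lemma~\ref{dim}, $\LL-v$ is cyclic. Its translation flex therefore moves the sides $J$ and $J'$ along single axes, with poles $a$ and $a'$. These axes differ, as otherwise the flex would extend to $v$.

Translate $p'$ and keep $q'$ fixed. By Lemma~\ref{dim} we stay in the locus of $p'$. The maps $T$ and $Tr$ are determined up to two choices by their sides, so they continue to differ by a reflection. With $r=-\Ad(\nu)$, this says that $\tr(e^{\tau a}\nu e^{-\tau a'})=0$ for all $\tau$. Expanding, $\nu$ is orthogonal to $a-a'$ and to $a\times a'$. These two vectors are independent, so the crease is defined over $\FF$. But it contains the generic point $p_v$.
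\end{proof}

\section{Simplicial reductions}\label{simp}

In this section we derive the obstructions from Theorem~\ref{S}.

\begin{proposition}\label{B}
Let $(p,q)$ be a pair on $n$ vertices such that $\LL$ is rigid and forms a single class. Assume Theorem~\ref{S} for fewer than $n$ vertices. Then one of the following holds:
\begin{enumerate}
\item[(a)] $q=\pm p$;
\item[(b)] $\LL$ has a hinge;
\item[(c)] there is a real orthogonal map $\sigma\ne\pm1$ such that one of $\pm\sigma$ is an axial symmetry of $\LL$, and $q=\sigma p$ on the corresponding set $W$;
\item[(d)] $n=2$ and $\LL$ has no loops.
\end{enumerate}
\end{proposition}

We first find a vertex to remove.

\begin{lemma}\label{exists}
Under these hypotheses, if $n\ge2$ and neither (b) nor (d) holds, then some vertex is simplicial.
\end{lemma}
\begin{proof}
Suppose not. As there is no hinge, Lemma~\ref{types} applies to each $v$ with $m(v)\ge1$. By Lemma~\ref{dim}, $r(\LL-v)\le2n-3$ for all $v$. Call $v$ \emph{critical} if equality holds.

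Let $v$ be critical. It is not linear, since otherwise no block would contain both an edge at $v$ and an edge of $\LL-v$. So it is folded. If one side were a single site, then $v$ would be a pin, and by Lemma~\ref{fold} the corresponding edge would be a class on its own. So each side has at least two sites. Deleting $v$ from a block that meets it leaves a subset of $E(J)$ or $E(J')$. Hence $\LL-v$ has at most two classes.

Any stiff subgraph can be grown to cover $V$ by adding exceptional circuits and cliques of size three, each sharing an edge with what is already present. Each step preserves stiffness and adds at most one vertex. Suppose that some stiff unbalanced subgraph misses a vertex. Grow it until it misses exactly one vertex $v$. Then $v$ is critical, and $\LL-v$ is stiff and cyclic. The same argument shows that no vertex has two loops, so each side of $v$ contains a lift. This contradicts Lemma~\ref{cyc}.

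So every stiff unbalanced subgraph covers $V$. Then there are no loops, $n\ge3$, and there are no exceptional circuits. Grow a triangle until it first becomes unbalanced. The result is cyclic and covers $V$; let $H$ be its closure in $\LL$. Some clique $\{x,x',y\}$ has $xx'\in H$ and is not contained in $H$, and then neither $xy$ nor $x'y$ is in $H$. Adding either edge to a basis of $H$ gives a basis of $\LL$, and these two bases have different degrees. So one of them has a vertex $v$ of degree at most three, which is critical. The classes of $\LL-v$ are balanced, and their ranks add. One class has rank at most $2n-5$, and two classes have even total rank. Both contradict $r(\LL-v)=2n-3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{B}]
We use induction on $n$. Let $n=1$. If there are only two loops, then (b) holds. Otherwise any three loops form a circuit, so by Lemma~\ref{red} a single orthogonal map $\sigma$ sends $p$ to $q$ and preserves all their axes. It is real, because it preserves two axes. So (a) or (c) holds.

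For $n\ge2$ we may take a simplicial vertex $v$, with $N=N(v)$ and map $T$. No exceptional circuit meets $v$, and deleting $v$ from a block that meets it leaves a subset of the block $E(N)$. So $\LL-v$ is a single class. It is rigid, since two edges at $v$ together with $E(N)$ span the others. Apply induction to $\LL-v$. In case (a) we get $T=\pm1$, so (a) holds for $\LL$. Case (d) cannot occur, since $E(N)$ would contain a loop. So let $W$ give (b) or (c) in a pruning $\LL^\circ$ of $\LL-v$.

If $N$ contains a lift of an interior vertex of a pruned petal, then adding $v$ to that petal gives a petal with the same axis. If $N\subseteq\Gamma_Ax\cup\{A\}$ for some $x$ and $A$, then the edges at $v$ form a petal whose loop is already present. In both cases $\LL^\circ$ is a pruning of $\LL$, and we are done. Otherwise $E(N)\subseteq\LL^\circ$, and adding $v$ to $\LL^\circ$ gives a pruning of $\LL$. We may assume that there is a lift $x\in N\cap W$, since if $N$ avoids $\Gamma W$ nothing changes.

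If $x$ is the only lift of its vertex in $N$, then $N-x\subseteq N(x)$. In this case $v$ can be added to $W$, and in case (c) we have $T=\sigma$.

Now let $gx\in N$, where $g\ne1$ has axis $A$, and choose $y\in N$ outside $\Gamma_Ax\cup\{A\}$. Then $N(x)$ contains $A$ and two further sites. These are the axes of $h$ and $g^{-1}h$ if $y=hx$, and are $y$ and $g^{-1}y$ otherwise. All three would lie in the rim of a hinge, so we are in case (c). It suffices to show that $\sigma$ commutes with every such $g$. Then $T=\sigma$, and $W$ can be enlarged by $v$ and by translates under elements commuting with $\sigma$. There are three possibilities.
\begin{itemize}
\item If $y$ is a lift of another vertex, then $y,gx\in W$, so $g$ stabilises $W$.
\item If $y$ is an axis with pole $b$, then $T$ and $\sigma$ agree at $p_x$ and $b$. Hence $\ip{g\sigma p_x}{\sigma b}=\ip{gp_x}b$, and by genericity $\sigma^{-1}g^{-1}\sigma b=g^{-1}b$. Since $\sigma$ conjugates $g$ to $g^{\pm1}$ and $gb\ne g^{-1}b$, it commutes with $g$.
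\item If $y=hx$, then $\sigma$ centralises or inverts each of $g$, $g^{-1}h$ and $h^{-1}$. These have distinct axes and product $1$. It cannot centralise two, so it inverts two consecutive ones, $s$ and $t$. Then $s^{-1}t^{-1}=(st)^{\pm1}$, so $st=ts$ or $s^2=t^{-2}$. Both are impossible.\qedhere
\end{itemize}
\end{proof}

\section{Irreducible circuits}\label{irr}

In this section we prove Theorem~\ref{S}. Suppose it fails, and take a counterexample with $n$ minimal. Then $\LL$ contains a circuit $C$ on $V$ whose stress $\omega$ is not a sum of stresses on blocks. By Lemma~\ref{red}, $\omega$ is reducible at no vertex. So every vertex is incident with at least four edges of $C$, and $C$ is unbalanced.

If $C$ consists of parallel edges, then it spans a linked loop, and $\omega$ is a combination of the stresses of two circuits through that loop. So we may assume that $C$ does not consist of parallel edges.

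If $C$ is cyclic, choose the lifts so that its gains lie in one $\Gamma_A$, and translate $q$ along $A$ by a transcendental amount. The blocks of the new pair are blocks of the old one. So in all cases we may assume that $(p,q)$ has transcendence degree $4n-r(C)$.

If $n=2$, then $C$ is non-cyclic, and some vertex $v$ has four incident edges while $C-v$ is a single loop. We put $U=\{v\}$. If $n\ge3$, let $U$ be the set of vertices of degree four, which carry no loops in $C$, and let $X=V\setminus U$. Then $X$ is empty if $C$ is cyclic. Otherwise $X$ consists of one vertex of degree six or two of degree five.

Each $v\in U$ has $r(C)-r(C-v)=3$, so it is linear or folded, and Lemma~\ref{dim} applies. Denote the vectors of its neighbours in $C$ by $n_1,\dots,n_4$. For a flex $z$ of $C-v$, put $e_{ij}=\ip{z_i}{n_j}+\ip{n_i}{z_j}$. Some flex has $(e_{ij})\ne0$, since otherwise every flex would extend to $v$.

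\subsection{Linear vertices}

\begin{lemma}\label{nolin}
No vertex of $U$ is linear.
\end{lemma}
\begin{proof}
Suppose that $v$ is linear. Let $\sum c_jn_j=0$, where $c_j$ is, up to sign, the determinant of the other three vectors. The same relation holds in $q$. By Lemma~\ref{dim}, it therefore holds with fixed coefficients as $p'$ moves in its fibre. So $\sum c_jz_j=0$ for every flex of $C-v$. The symmetric matrix $(c_ic_je_{ij})$ then has zero diagonal and zero row sums, whence
\begin{equation}\label{opp}
c_1c_je_{1j}=c_kc_le_{kl}\qquad\text{whenever }\{j,k,l\}=\{2,3,4\}.
\end{equation}

The four edges at $v$ are independent, so by Lemma~\ref{four} they do not all lead to one vertex. If $n=2$, then the neighbours are $g_1w,g_2w,g_3w$ and an axis $A$. As $p_w$ moves on a plane conic, its image under $D=\sum_{j\le3}c_jg_j$ stays equal to $-c_4a$. So $D$ has rank one, and by Lemma~\ref{comb} we may assume that $g_1,g_2,g_3$ lie in a cyclic group. This group commutes with $D$, so $A$ is its axis. Then the four edges at $v$ form a cyclic graph on two vertices, and are dependent. Hence $n\ge3$.

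For a neighbouring vertex $w$, let $\mu$ be the number of edges from $v$ to $w$, and let $\delta$ be the number of other edges of $C$ at $w$. We can choose $w$ with $\mu=1$ and $w\in U$, or with $\mu\in\{2,3\}$ and degree at most five. Let $m_1,\dots,m_\delta$ be the vectors of its other neighbours.

\medskip\noindent\textbf{Case 1: $\mu=1$ and $w\in U$.} Take $n_1=p_w$. The vertex $w$ is not folded. Indeed, by Lemma~\ref{fold}(1) and irreducibility each side would contain two of its neighbours, giving a clique $\{v,w,y\}$. So $w$ is linear, and one linear map sends $p_y$ to $q_y$ for all $y\in N(w)$. It is determined by $m_1,m_2,m_3$, so it is defined over $\FF_v$. It sends $p_v$ to $q_v$, so it is the map $B$ of Lemma~\ref{types} at $v$. Hence all twelve inner products $\ip{n_j}{m_i}$ are the same in $p$ and $q$. The seven sites are distinct, since $v$ and $w$ lie in no clique with a common neighbour.

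By Lemma~\ref{dim}, every flex of $C-v$ preserves these twelve products. As in \cite{BR}, if it acts on the $m_i$ by a linear map $D$, then it acts on the $n_j$ by $-D^*$. The quadratic form of $D$ then vanishes at all seven points. The six points other than $p_w$ are not lifts of $w$ and lie on at most one conic, which misses $p_w$ by genericity. So $D$ is skew and $(e_{ij})=0$ for every flex, a contradiction.

\medskip\noindent\textbf{Case 2: $\mu\in\{2,3\}$ and $\delta\le3$.} Regard $x=p_w$ as a variable in $\fg$. The flexes of $C-v$ are spanned by families that are homogeneous polynomials in $x$, of degree $\delta$ at $w$ and of degree $\delta-1$ elsewhere. To see this, start with a flex $z$ of $C-v-w$.
\begin{itemize}
\item If $\delta=1$, put $z_w=Y\times x$ for a Killing field $Y$ that agrees with $z$ at $m_1$.
\item If $\delta=2$, multiply $z$ by $[x,m_1,m_2]$ and solve for $z_w$ by Cramer's rule.
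\item If $\delta=3$, the $m_i$ come from lifts. Let $z$ act on them by $D_z$. It extends, by $z_w=-D_z^*x$, exactly when $S_z(x)=\ip{D_zx}x$ vanishes. Since $C-v$ is independent, some $S_z$ is non-zero. We use the families $S_{z'}(x)z-S_z(x)z'$, which vanish at $x=m_1,m_2,m_3$.
\end{itemize}

The polynomials $c_j(x)$ are pairwise coprime. Indeed, $[x,gx,p_y]$ is an irreducible quadratic whenever $y$ is a lift of another vertex, as one sees in an eigenbasis of $g$. If $\mu=2$, then $(n_1,n_2)=(x,gx)$. So $c_1,c_2$ are linear and $c_3,c_4$ are irreducible quadratics, and neither pair is proportional. If $\mu=3$, write $n_i=g_ix$ for $i\le3$. At $x=g_i^{-1}n_4$ exactly $c_i$ and $c_4$ are non-zero, which separates the irreducible quadratics $c_1,c_2,c_3$ from one another and from $c_4$.

So \eqref{opp} gives $e_{1j}=\beta_jc_kc_l$ and $e_{kl}=\beta_jc_1c_j$. Here the $\beta_j$ are polynomials of degree $\delta-1-\mu$, with $\beta_2+\beta_3+\beta_4=0$. Take a family with $(e_{ij})\ne0$. Then $\mu=2$, $\delta=3$, and the $\beta_j$ are constants. By \eqref{loop}, $e_{12}$ has the linear factor $\ip xa$, where $a$ is the pole of $g$. Hence $\beta_2=0$ and $\beta_3=-\beta_4\ne0$. At $x=m_i$ all the $e_{kl}$ vanish, so either $c_1=c_2=0$ or $c_3=c_4=0$. By Lemma~\ref{gp}, both force $\{m_i,gm_i\}=\{n_3,n_4\}$. This holds for at most one of $m_1,m_2,m_3$, a contradiction.
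\end{proof}

\subsection{Pins}

Every $v\in U$ is therefore folded. Its four neighbours in $C$ do not lie in one side, and Lemma~\ref{fold}(1) excludes exactly three in a side. So there are two in each side, none of them in the crease, and the crease is spanned by $p_v$ and the sum in Lemma~\ref{fold}(1). If some site were in both sides, we could use it to split the equilibrium at $v$, and $\omega$ would be reducible. So \emph{every vertex of $U$ is a pin}. Lemma~\ref{cyc} now excludes $n=2$.

Each side of $v$ gives a \emph{cell} $\{v,y,y'\}$, which is a clique, and a linked \emph{chord} $yy'$. The \emph{sign} of a cell is the determinant of its orthogonal map. The two cells at a pin have opposite signs.

\begin{lemma}\label{struct}
The circuit $C$ has the following properties.
\begin{enumerate}
\item A chord that is not in $C$ lies in a circuit whose other edges belong to $C$ and whose vertices lie in $X$. Such a chord is a loop or is parallel to an edge of $C$.
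\item For no vertex $c$ is there a component $K\subseteq U$ of $C-c$ joined to $c$ by exactly two edges.
\item No vertex of $U$ is a cut vertex. If $C$ is non-cyclic, then no petal has an interior vertex. No hinge is present in $C$ itself.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{dim}, a chord $e\notin C$ at $v$ lies in a circuit $C'\subseteq(C-v)+e$. By minimality, the stress of $C'$ is a sum of stresses on blocks. By Lemma~\ref{fold}(3), each side of a pin $u$ is then in equilibrium on its own, so it contains none or at least three of the edges of $C'$. But it contains at most two. Indeed, if $e$ is incident with $u$, then it lies in the same side as a deleted edge from $u$ to $v$. So $C'$ avoids $U$. If $e$ were not a loop and had no parallel edge in $C'$, then both its ends would carry two loops and have degree at least six in $C$, which is impossible.

(2) By (1) and Lemma~\ref{fold}(3), a cell is a cell at each of its vertices in $U$. Exactly one orbit of cells meets both $K$ and $c$, and it contains one or two vertices of $K$. Every other cell meeting $K$ contains three. Add the signs of the two cells at each vertex of $K$. The total is zero, but counted by cells it is not divisible by three.

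(3) Suppose that $v\in U$ is a cut vertex. By (1), $C-v$ has two components, each joined to $v$ by two edges. By parity, the vertices of degree five lie in the same component. So one component avoids $X$, contrary to (2).

Let $K$ be a component of the interior of a petal, with $i$ edges inside it and $b$ edges to the base. Independence gives $i\le2|K|-1$ and $i+b\le2|K|+1$, while the degrees give $2i+b\ge4|K|$. So $b=2$ and $K\subseteq U$, contrary to (2).

Let $W$ be a hinge. Then $|W|\ge2$, and at most $2|W|-3$ edges lie inside $W$. So at least $2|W|+3$ edges meet $W$. They depend only on the inner products of at most $|W|+2$ vectors of fixed norm, so their rank is at most $2|W|+1$. This is impossible in a circuit.
\end{proof}

\subsection{Real realisations}

Fix $v\in U$. Number its neighbours $1,\dots,4$ so that its chords are $e=12$ and $f=34$, and put $G_v=(C-v)\cup\{e,f\}$. This graph is connected.

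\begin{lemma}\label{real}
For every $p^0\in\HH^V$ there are $q^0\in\HH^V$, with the same lengths on $G_v$, and isometries $T,T'$ of $\HH$ with the following properties. The map $T$ sends $p^0$ to $q^0$ at the sites $1,2$, the map $T'$ does so at $3,4$, and $T^{-1}T'$ is a reflection fixing $p^0_v$.
\end{lemma}
\begin{proof}
By compactness it suffices to find, for generic $p^0$, such a $q^0$ that is equivalent to $p^0$ on all of $C$. Applying an automorphism of $\CC$ over $\FF$ to our pair, we may assume that $p=p^0$. Then $\omega$ can be taken real, so the crease at each pin is real and its reflection preserves $\HH$.

Suppose that $C$ is cyclic, with gain group $\langle g\rangle$. All vertices are pins, so on a component of the lift the maps of any two cells differ by an isometry of $\HH$. Thus $q=T_0q^\circ$ there, with $T_0$ orthogonal and $q^\circ$ in $\HH$. The map $T_0^{-1}gT_0$ preserves $q^\circ$, so it is an isometry of $\HH$. It has the same eigenvalues as $g$, so it is conjugate to $g$ by an isometry. Applying that isometry to $q^\circ$ gives $q^0$.

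Suppose that $C$ is non-cyclic. We show that $q$ is real, by considering the pair $(q,\bar q)$ and its linked graph $\LL'\supseteq C$. In $q$, the vertex $v$ and its four neighbours have the same Gram matrix as the real vectors $p_v,n_1,n_2,rn_3,rn_4$. So they form a clique for the new pair. Hence $\omega$ is reducible at $v$ for that pair, and by minimality $C$ lies in one class. The six edges among the four neighbours make $C-v$ rigid on $V-v$, so $v$ is simplicial by Lemma~\ref{dim}. Every edge of $\LL'$ at $v$ is therefore in the class. Every other edge is spanned by the part of the class on $V-v$, and so belongs to the class by minimality. Thus Proposition~\ref{B} applies to $\LL'$.

By Lemma~\ref{struct}(3), no petal can be pruned and there is no hinge. So $\bar q=\sigma q$ on a component $W$ of the lift of the non-loop edges, where $\sigma$ is $\pm1$ or is as in (c). Then $\sigma^2=1$; let $E_\pm$ be its real eigenspaces. The vectors $q_x$ for $x\in W$ lie in $E_+\oplus iE_-$. They include a cell, so this real space has signature $(1,2)$. Hence either $\sigma=1$, or $E_+$ is a spacelike line.

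In the second case $\sigma$ does not commute with the gain group of $C$. So $C$ has a loop at some $x\in W$ whose gain does not commute with $\sigma$. Its pole $a$ is an eigenvector of $\sigma$ and cannot span $E_+$, so $a\in E_-$. Then $\ip{q_x}a$ is imaginary, although it equals $\pm\ip{p_x}a\ne0$. Thus $\sigma=1$ and $q$ is real. Since $C$ is connected and $f_{e'}(q)>0$ for all its edges $e'$, one of $\pm q$ lies in $\HH^V$.
\end{proof}

\subsection{Taut positions}

We now choose $p^0$ to contradict Lemma~\ref{real}. Bridges and loops count as biconnected components. An edge of an unbalanced biconnected component lies on an unbalanced cycle.

\begin{lemma}\label{taut}
One of the chords $e,f$ lies in a balanced biconnected component of $G_v$ that does not contain the other.
\end{lemma}
\begin{proof}
Otherwise one of two cases occurs. We write $r_{12}$ for the reflection in the line through $p^0_1$ and $p^0_2$, and define $r_{34}$ similarly.

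\medskip\noindent\textbf{Case 1: both chords lie on unbalanced cycles.} Minimise the energy $\sum w_{e'}f_{e'}$ over realisations of $G_v$ in $\HH$, where the weights are positive. Suppose the ends of an edge of length $d$ move along geodesics with velocities $u,u'$, which we split into components along and across the edge. The second derivative of $\cosh d$ is
\[
\cosh d\,(u_\parallel-u'_\parallel)^2+(u_\perp-u'_\perp)^2+(\cosh d-1)(u_\perp^2+u_\perp'^2).
\]
So the energy is convex, and its Hessian vanishes only along translations commuting with the gain group. Hence the minimiser is unique up to such translations, and its edge lengths depend analytically on the weights.

Give weight $1$ to an unbalanced cycle through $e$, and small weights to all other edges. If the cycle has $k\ge2$ edges and its gain translates by $\ell$, then the minimum is close to $k\cosh(\ell/k)$. If $e$ had length zero, the energy would be at least $1+(k-1)\cosh(\ell/(k-1))$, which is larger. A loop never has length zero. So, by analyticity, both $e$ and $f$ have positive length for general weights. Let $p^0$ be the minimiser on $V-v$ for such weights.

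Any $q^0$ with the same lengths is also a minimiser. If $C$ is non-cyclic, then so is $G_v$ by Lemma~\ref{cyc}, and $q^0=p^0$ on $V-v$. If $C$ is cyclic, they differ by one translation on a whole component of the lift of $C$. In either case the reflection $T^{-1}T'$ is $r_{12}$ or $r_{34}$. Choosing $p^0_v$ off both lines gives a contradiction.

\medskip\noindent\textbf{Case 2: both chords lie in one balanced biconnected component.} A lift of this component contains two disjoint paths, possibly trivial, from $1,2$ to the translates of $3,4$ by some $h\in\Gamma$, after renumbering. Choose $p^0$ to collapse these paths to two distinct points. If $h\ne1$, take the line through these points perpendicular to the axis of $h$. Both paths are also collapsed in $q^0$. So $T$ and $hT'h^{-1}$ agree at two points and have opposite orientations, which gives $hT'h^{-1}=Tr_{12}$. With $r=T^{-1}T'$, this reads
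\[
r\,(h^{-1}r_{12})=T^{-1}h^{-1}T .
\]
If $h=1$, then $r=r_{12}$, and we choose $p^0_v$ off that line. If $h\ne1$, then $h^{-1}r_{12}$ is a reflection, and we choose $p^0_v$ on its fixed line. The left side then has a fixed point in $\HH$, and the right side has none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{S}]
For each $v\in U$, Lemma~\ref{taut} gives a balanced biconnected component $Z(v)$ of $G_v$ that contains one chord, say $e$, and not the other. By Lemma~\ref{struct}(1), $Z(v)\subseteq C$. Let $a=a(v)$ be the cut vertex of $G_v$ in $Z(v)$ that separates it from $f$. Let $K(v)$ be the vertex set of the component of $G_v-a$ that meets $f$, which is empty if $f$ is a loop at $a$. We make three observations.

First, \emph{$Z(v)$ contains a vertex $c\in X$ other than $a$}. Otherwise $Z(v)-a$ consists of pins. These carry no loops and are not cut vertices of $C$, so they have no edges of $G_v$ outside $Z(v)$. A lift of $Z(v)-a$ is then a hinge with rim $\{a,v\}$.

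Second, \emph{$K(v)\subseteq U$}. Otherwise $K(v)$ contains exactly one vertex of degree five, and $a$ is a pin. Every edge leaving $K(v)$ lies in a cell at $v$ or $a$, and each such cell that meets $K(v)$ contributes two. This contradicts the parity of the degree sum over $K(v)$.

Third, \emph{$K(v)\ne\emptyset$}. Otherwise $f$ is a loop at $a$, so $X=\{a,c\}$ and both have degree five. At most one edge joins $a$ and $c$, as $Z(v)$ is balanced. So $C$ has a loop at $a$ by Lemma~\ref{struct}(1). The vertex $a$ also has two edges to $v$ in the side of $f$, and at least two more in $Z(v)$ and the cell of $e$. Its degree is then at least six.

Choose $v$ with $K(v)$ smallest, and take $w\in K(v)$. The set $K(w)$ is connected and contains a neighbour of $w$. By minimality it is not contained in $K(v)-w$, so it contains $v$ or $a$. The union $Y$ of $Z(v)$ and the cell of $e$ is 2-connected, avoids $w$, and contains $v$, $a$ and $c$. Hence $K(w)$ contains $Y-a(w)$, and since $K(w)\subseteq U$ we must have $a(w)=c$. Now $Z(w)$ is connected, contains $c$, and contains a neighbour of $w$. So it contains $v$ or $a$. But both of these lie in $K(w)$, which is disjoint from $Z(w)$. This contradiction completes the proof.
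\end{proof}

\section{Graphs with two vertices}\label{two}

It remains to interpret case (d) of Proposition~\ref{B}.

\begin{lemma}\label{swap}
Let $(p,q)$ be a pair on $\{u,v\}$ with no linked loop. If $G\subseteq\LL$ is non-cyclic and $M$-connected, then $G$ has a swap.
\end{lemma}
\begin{proof}
Represent the gains $g_j$ by matrices of determinant one. Suppose that they do not span the space of $2\times2$ matrices. Then $\tr(Rg_j)=0$ for all $j$, for some real $R\ne0$. This $R$ is invertible, since otherwise the $g_i^{-1}g_j$ would have a common ideal fixed point. So one of $\pm\Ad(R)$ is a swap.

Suppose instead that they span. The graph $G$ has at least five edges; choose five whose gains span. No four of these lie in a cyclic coset. The vertex $u$ is not simplicial or folded, as there is no linked loop, and it is not linear by Lemma~\ref{four}. So $m(u)=0$, and $(x,y)=(p_v,q_v)$ is a generic point of $\Sp^2$. Let $\Pi=k^\perp$ be the plane spanned by $x$ and $y$. The map
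\[
M(w)=\ip xw\,p_u-\ip yw\,q_u
\]
kills $k$ and satisfies $\tr(M^*\Ad g_j)=0$ for all five $j$. The five vectors $(g_jx,g_jy)$ are linearly independent, since otherwise there would be a two-dimensional family of rank one maps, contrary to Lemma~\ref{comb}. So these conditions determine $M$ up to scale from $\Pi$ alone.

The map $M$ sends the unit vectors of $\Pi$ orthogonal to $x$ and to $y$ to vectors of equal non-zero norm. These two unit vectors are independent and generic over $\Pi$, so $M|_\Pi$ is a similarity. Hence $M$ is a multiple of $\Ad(\alpha)\ad(k)$ for an invertible matrix $\alpha$. Put $\beta=\alpha k$, and write $(\alpha,\beta)=\tr(\operatorname{adj}(\alpha)\beta)$. For $\det h=1$, the trace of $\ad(k)\Ad(h)$ is a fixed non-zero multiple of $\tr(h)\tr(kh)$. So
\[
(\alpha,\beta)=0,\qquad(\alpha,g_j)(\beta,g_j)=0\quad\text{for all }j .
\]

Let $P$ be the span of the $g_j$ orthogonal to $\alpha$, and let $P'$ be the span of the others. Since $k$ is generic, the conditions $\alpha\in P^\perp$, $\beta\in P'^\perp$ and $(\alpha,\beta)=0$ define a family of projective pairs of dimension at least two. We have $\dim P+\dim P'\ge4$, and no two gains are orthogonal, because $\tr(g_i^{-1}g_j)\ne0$. If one of $P,P'$ has dimension three, then one of $\alpha,\beta$ is fixed and the other is confined to a projective line. If both have dimension two, then $P^\perp$ must be orthogonal to $P'^\perp$, so $P\perp P'$. Both cases are contradictory.
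\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{necessity}. Assume (2), and let $q\in\HH^V$ have the same edge lengths as $p$. The graph $G$ is stiff and non-cyclic, hence rigid. So its lengths have transcendence degree $2n$, and $q$ is generic. By Theorem~\ref{S}, $G$ lies in one class of the pair $(p,q)$. Every other linked edge forms a circuit with edges of $G$, so $\LL$ is a single class. Apply Proposition~\ref{B}. Cases (b) and (c) would give a hinge or an axial symmetry of $G$, and case (d) would give a swap by Lemma~\ref{swap}. So $q=\pm p$, and therefore $q=p$.
\end{proof}

\section{Frameworks on compact Riemann surfaces}\label{surf}

Following \cite[Section 8]{D}, a geodesic framework on $\HH/\Gamma$ corresponds to a realisation of a gain graph. Two frameworks have the same gain graph, up to the choice of lifts, exactly when they are homotopic as maps of the graph. So Theorem~\ref{main} says when a generic framework is the only one in its homotopy class with its edge lengths. The answer does not depend on the generic realisation, and for 3-connected graphs it takes the same form as in the plane.

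\begin{corollary}\label{cor}
A generic framework on $\HH/\Gamma$ whose underlying graph is simple and 3-connected is globally rigid if and only if its gain graph is non-cyclic and $M$-connected.
\end{corollary}
\begin{proof}
There are no petals and no swap, and an axial symmetry would commute with the gain group. A hinge and its rim would cover all the vertices. At most one edge would then avoid the hinge, and the gain group would be generated by one element.
\end{proof}

We now turn to shortest geodesics. Recall that a graph is $(2,0)$-sparse if $|E(H)|\le2|V(H)|$ for every subgraph $H$, and $(2,0)$-tight if in addition equality holds for the whole graph.

\begin{proof}[Proof of Theorem~\ref{conj}]
By \cite[Section 8]{D}, a regular framework is continuously rigid exactly when its gain graph is rigid. This gives necessity. The gains of unique shortest geodesics are locally constant. So it suffices to realise each simple $(2,0)$-sparse graph $G$ by such geodesics with an independent gain graph.

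Take a vertex $v$ of degree $t\le4$, and realise $G-v$ by induction. We may assume that $t\ge3$. Perturb the neighbours $u_1,\dots,u_t$ so that their cut loci meet one another in finitely many points, none of which is a vertex of a cut locus. Suppose that every position of $v$ off these cut loci gives a dependent gain graph. Put $d(H)=2|V(H)|-|E(H)|$, a modular function of subgraphs. For $H\subseteq G-v$, sparsity gives $d(H)\ge0$, and $d(H)\ge2$ if $H$ contains four of the $u_i$.

Place $v$ near a vertex of the cut locus of $u_j$. We can then give $vu_j$ any one of three gains while keeping the other gains fixed. These three gains are not in a cyclic coset, since an orbit of $\Gamma_A$ meets a circle in at most two points. Suppose that $G-vu_j$ is independent. Each of the three options is then spanned by a stiff subgraph of $G-vu_j$ that contains at least two of its edges at $v$. These subgraphs pairwise share an edge, so their union is stiff and non-cyclic, and has $d=0$. Adding $vu_j$ to it violates sparsity.

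So $G-vu_j$ is dependent at this position, for each $j$. Hence $t=4$, and deleting $v$ from a circuit gives a stiff subgraph of $G-v$ containing the $u_i$ with $i\ne j$. Let $D_j$ be the maximal stiff subgraph containing it. If no $D_j$ contains $u_j$, then the $D_j$ are distinct and hence edge-disjoint. This gives $d(D_1\cup D_2)\le3+3-4$ and $d(D_1\cup D_2\cup D_3)\le2+3-6<0$. So one stiff subgraph $D$ contains all four neighbours, and it is balanced because $d(D)\ge2$.

Fix a lift of $D$. For a position $x\in\HH$ of $v$, let $g_i(x)u_i$ be the lift of $u_i$ nearest to $x$. By modularity, the subgraphs $H\supseteq D$ of $G-v$ with $d(H)=2$ have a smallest member $H_0$, if there are any. It is connected and unbalanced. Choose an axis $A$ so that $\Gamma_A$ contains the gain group of $H_0$ if that group is cyclic.

We claim that three of the $g_i(x)$ always lie in one left coset of $\Gamma_A$. Let $C$ be a circuit, with $s\in\{3,4\}$ edges at $v$, and put $H=C-v$. Sparsity gives $k(C)\in\{1,3\}$. We have $d(H)=k(C)+s-3$, and therefore $d(H\cap D)\le k(C)+s-2$. A component of $H\cap D$ has $d=2$ if it is a single vertex, and $d\ge3$ otherwise.
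\begin{itemize}
\item If $C$ is balanced, then three of the neighbours of $v$ in $C$ lie in one component of $H\cap D$. So three of the $g_i(x)$ are equal.
\item If $C$ is cyclic, then $s=4$, the graph $H\cap D$ is connected, and $d(H\cup D)=2$. The gain group of $C$ then contains that of $H_0$ and all the $g_i(x)^{-1}g_j(x)$. So all four lie in one coset.
\end{itemize}
Crossing a cut locus at a general point changes only one of the $g_i(x)$. So the coset in the claim is the same for all $x$. But replacing $x$ by $hx$ multiplies it by $h$, for every $h\in\Gamma$. This is impossible, since $\Gamma\ne\Gamma_A$.
\end{proof}

Our arguments use throughout that $\Gamma$ is torsion-free and preserves orientation. We leave open the characterisation of global rigidity on hyperbolic orbifolds and on non-orientable surfaces.

\begin{thebibliography}{99}
\bibitem{BR} E.~Bolker and B.~Roth, When is a bipartite graph a rigid framework?, \emph{Pacific J. Math.} 90 (1980).
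\bibitem{CdV} Y.~Colin de Verdi\`ere, Comment rendre g\'eod\'esique une triangulation d'une surface?, \emph{Enseign. Math.} 37 (1991).
\bibitem{Con82} R.~Connelly, Rigidity and energy, \emph{Invent. Math.} 66 (1982).
\bibitem{Con} R.~Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005).
\bibitem{CW} R.~Connelly and W.~Whiteley, Global rigidity: the effect of coning, \emph{Discrete Comput. Geom.} 43 (2010).
\bibitem{CKST} J.~Cruickshank, Cs.~Kir\'aly, B.~Schulze and S.~Tanigawa, On unique realisations of graphs under symmetry constraints, arXiv:2611.32559.
\bibitem{D} S.~Dewar, A.~La Porta, R.~Monks, A.~Nixon, K.~Stokes and J.~Vermant, Rigidity on compact surfaces through hyperbolic symmetries, arXiv:2607.05023.
\bibitem{Gar} D.~Garamv\"olgyi, Stress-linked pairs of vertices and the generic stress matroid, arXiv:2308.16851.
\bibitem{GGJ} D.~Garamv\"olgyi, S.~Gortler and T.~Jord\'an, Globally rigid graphs are fully reconstructible, \emph{Forum Math. Sigma} 10 (2022).
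\bibitem{GHT} S.~Gortler, A.~Healy and D.~Thurston, Characterizing generic global rigidity, \emph{Amer. J. Math.} 132 (2010).
\bibitem{GT} S.~Gortler and D.~Thurston, Generic global rigidity in complex and pseudo-Euclidean spaces, in \emph{Rigidity and Symmetry}, Springer, 2014.
\bibitem{Hen} B.~Hendrickson, Conditions for unique graph realizations, \emph{SIAM J. Comput.} 21 (1992).
\bibitem{JJ} B.~Jackson and T.~Jord\'an, Connected rigidity matroids and unique realizations of graphs, \emph{J. Combin. Theory Ser. B} 94 (2005).
\bibitem{JJS} B.~Jackson, T.~Jord\'an and Z.~Szabadka, Globally linked pairs of vertices in equivalent realizations of graphs, \emph{Discrete Comput. Geom.} 35 (2006).
\bibitem{JKT} T.~Jord\'an, V.~Kaszanitzky and S.~Tanigawa, Gain-sparsity and symmetry-forced rigidity in the plane, \emph{Discrete Comput. Geom.} 55 (2016).
\bibitem{KST} V.~Kaszanitzky, B.~Schulze and S.~Tanigawa, Global rigidity of periodic graphs under fixed-lattice representations, \emph{J. Combin. Theory Ser. B} 146 (2021).
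\bibitem{Kat} S.~Katok, \emph{Fuchsian Groups}, University of Chicago Press, 1992.
\bibitem{Tan} S.~Tanigawa, Sufficient conditions for the global rigidity of graphs, \emph{J. Combin. Theory Ser. B} 113 (2015).
\end{thebibliography}

\end{document}
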